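\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}

\title{Regularisation of cylindrical L\'evy processes\\ by $0$-summing operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0\le p<1$, the theorem of Kwapie\'n and Schwartz identifies $p$-Radonifying operators with $p$-summing operators, provided that the domain satisfies an approximation hypothesis and the range is sufficiently regular. We show that neither hypothesis can be omitted, and we characterise the spaces in which each of them is needed. A separable Banach space has finite cotype if and only if all $0$-summing operators on its closed subspaces are $0$-Radonifying. It has the Radon--Nikod\'ym property if and only if all $0$-summing operators into it, from spaces whose duals have the metric approximation property, are $0$-Radonifying. We also construct a $0$-summing operator onto $L^2(\R^d)$ through which every cylindrical random variable can be lifted.
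\end{abstract}
\noindent
{\bf AMS 2020 Subject Classification:} 47B10, 60B11, 60G20, 60G51, 46B22, 46B28.\\
{\bf Keywords and Phrases:} cylindrical processes; Radonifying operators; summing operators; approximation property; cotype; Radon--Nikod\'ym property.

\section{Introduction}

A cylindrical random variable in a Banach space $U$ need not correspond to a random vector in $U$, but its image under an operator $T\colon U\to V$ may correspond to a random vector in $V$. The basic problem in the theory of cylindrical measures is to recognise the operators which have this effect. Since a cylindrical L\'evy process need not have any moments, the relevant operators for these processes are the $0$-Radonifying ones, which regularise every cylindrical random variable. Griffiths and Riedle determine in \cite{GR} which embeddings of $L^2(\R^d)$ into weighted Besov spaces are $0$-Radonifying. In this work, we consider the problem for operators between general Banach spaces.

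Under weak moments of an order $p>1$ the answer is complete: an operator is $p$-Radonifying if and only if it is $p$-summing. For $p=1$ the same is true if $V$ has the Radon--Nikod\'ym property; see \cite[Ch.~VI]{VTC}. These results are the basis of the stochastic integral of Kosmala and Riedle in \cite{KR}. For $p<1$ all classes of $p$-summing operators coincide by a theorem of Maurey \cite{Maurey}, and their members are called $0$-summing. Every $0$-Radonifying operator is $0$-summing. The converse, which goes back to Kwapie\'n \cite{Kwapien} and Schwartz \cite{Schwartz71}, requires two hypotheses; see also \cite{Schwartz81}. First, the dual $U^\ast$ is assumed to have the metric approximation property, although no such assumption is needed for $p\ge1$. Secondly, a condition on $V$ such as reflexivity is imposed, since otherwise the proof only yields a measure on the bidual of $V$. To our knowledge, it has remained undecided since these works whether either hypothesis is needed.

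We settle both questions. Without the first hypothesis, a $0$-summing operator may have no regularising effect at all. We construct a $0$-summing operator $T$ onto a Hilbert space $H$ such that \emph{every} cylindrical random variable in $H$ is an image under $T$. A finite-dimensional version of this example can be placed in each Banach space without finite cotype. Conversely, if the domain has finite cotype, then both hypotheses are superfluous.

The second question is more delicate. For $p=1$, the inclusion of $C[0,1]$ into $L^1[0,1]$, applied to a random Dirac mass, shows that a condition on the range is necessary. However, this inclusion is not $0$-summing. We obtain the same random Dirac mass as an image under a $0$-summing operator, and on a space whose dual has the metric approximation property. It follows that the Radon--Nikod\'ym property is exactly the condition on the range under which the theorem of Kwapie\'n and Schwartz is valid.

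The results closest to ours, apart from those just mentioned, are in Maurey's memoir \cite{Maurey}. Its extrapolation argument is the source of the summing estimate in our first construction. Approximability assumptions also appear in later factorisation theorems for operators into $L^p$ with $p<1$, for instance in Kalton and Montgomery-Smith \cite{KM}. Fonf, Johnson, Pisier and Preiss study in \cite{FJPP} a different approximation problem, in which a given Radon measure is approximated by its images under operators of finite rank. The idea of iterating a construction infinitely often in order to defeat an approximation argument is familiar from Pisier's work \cite{Pisier}. Further sources are named where they are used.

Section~\ref{sec:prelim} collects the known results on which we rely. In Section~\ref{sec:lift} we construct the lifting from a Hilbert space (Theorem~\ref{th:lift}). The characterisation of finite cotype (Theorem~\ref{th:cotype}) is derived in Section~\ref{sec:domain}, and that of the Radon--Nikod\'ym property (Theorem~\ref{th:RNP}) in Section~\ref{sec:range}. In Section~\ref{sec:examples} we apply the results to Besov spaces, to the canonical $\alpha$-stable process and to Poisson noise.

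\subsubsection*{Notation}
The letters $U,V,W$ denote real separable Banach spaces, and $B_U$ is the closed unit ball of $U$. Spaces of complex-valued functions are regarded as real spaces, and Hilbert spaces are identified with their duals. A Banach space has the \emph{metric approximation property} if the identity is a pointwise limit of a net of contractions of finite rank. Finite sets carry the uniform probability measure unless stated otherwise. We write $[f,g]$ for the integral of $fg$. The relation $a\lesssim b$ means $a\le Cb$ for a constant $C$, whose parameters are indicated by subscripts. The underlying probability space is not fixed.

\section{Summing and Radonifying operators}\label{sec:prelim}

A \emph{cylindrical random variable} in $U$ is a continuous linear map $Z\colon U^\ast\to L^0(\Omega,P)$. Its \emph{distribution} is the family of its finite-dimensional laws, and we put
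\[
\norm{Z}_p:=\sup_{u^\ast\in B_{U^\ast}}\big(E\abs{Zu^\ast}^p\big)^{1/p}\qquad\text{for }p>0.
\]
We call $Z$ \emph{induced} if there is a $U$-valued random variable $X$ with $Zu^\ast=\scapro{X}{u^\ast}$ a.s.\ for each $u^\ast\in U^\ast$. This property depends only on the distribution of $Z$, see \cite[Sec.~IV.2]{VTC}, and it is not affected by an equivalent change of $P$. The image of $Z$ under an operator $T\colon U\to V$ is defined by $(TZ)v^\ast:=Z(T^\ast v^\ast)$.

A \emph{cylindrical L\'evy process} is a family $(L(t)\colon t\ge0)$ of cylindrical random variables whose finite-dimensional projections are L\'evy processes. It is \emph{symmetric $\alpha$-stable} if all these projections are.

\begin{definition}
An operator $T\colon U\to V$ is called
\begin{enumerate}
\item[{\rm(1)}] \emph{$0$-Radonifying} if $TZ$ is induced for all cylindrical random variables $Z$ in $U$, and \emph{$p$-Radonifying} for $p>0$ if this holds whenever $\norm Z_p<\infty$;
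\item[{\rm(2)}] \emph{$p$-summing} for $p>0$ if there is a constant $C$ such that
\[
\sum_i\norm{Tu_i}^p\le C^p\sup_{u^\ast\in B_{U^\ast}}\sum_i\abs{\scapro{u_i}{u^\ast}}^p
\]
for all finite families in $U$, and \emph{$0$-summing} if it is $p$-summing for all $p>0$.
\end{enumerate}
\end{definition}

Part (1) is the convention of \cite{GR}. Our counterexamples apply all the more if the inducing random variable is required to have a finite $p$-th moment. We will use the following known results.

\begin{theorem}\label{th:known}
Let $T\colon U\to V$ be an operator and $Z$ a cylindrical random variable in $U$.
\begin{enumerate}
\item[{\rm(a)}] If $T$ is $p$-summing, then it is weakly compact and $r$-summing for all $r>p$. If moreover $p<1$, then $T$ is $0$-summing {\rm\cite{Maurey,Woj}}.
\item[{\rm(b)}] Every operator from $\ell^1$ to a Hilbert space is $0$-summing {\rm\cite{Kwapien,Maurey}}.
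\item[{\rm(c)}] Let $1\le r<2$. Suppose that the variables $\max_i\abs{Zu_i^\ast}$, formed with all finite families satisfying $\sum_i\norm{u_i^\ast}^r\le1$, are bounded in probability. Then there is an equivalent probability measure under which $\norm Z_p<\infty$ for all $p<r$. For $r=1$ the assumption always holds {\rm\cite{Nikishin}, \cite[Sec.~III.H]{Woj}}.
\item[{\rm(d)}] If $p>1$ and $T$ is $p$-summing, then $T$ is $p$-Radonifying {\rm\cite[Th.~VI.5.4]{VTC}}.
\item[{\rm(e)}] If $U^\ast$ has the metric approximation property and $T$ is $0$-summing, then there is a finite random variable $G\ge1$ with $\abs{(TZ)v^\ast}\le G\norm{v^\ast}$ a.s.\ for each $v^\ast\in V^\ast$ {\rm\cite{Kwapien,Schwartz71}}.
\end{enumerate}
\end{theorem}

By (a) and (c), neither of the two classes of operators depends on $p\in[0,1)$. Thus all our results for $p=0$ hold for each $p$ in this range.

\section{Lifting cylindrical random variables}\label{sec:lift}

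If $H$ is infinite-dimensional, then the operator in the following result is not $0$-Radonifying, since the standard Gaussian cylindrical random variable in $H$ is not induced.

\begin{theorem}\label{th:lift}
For each separable Hilbert space $H$ there exist a separable Banach space $U$ and a $0$-summing operator $T\colon U\to H$ with the following properties.
\begin{enumerate}
\item[{\rm(1)}] For every cylindrical random variable $Z_0$ in $H$ there is a cylindrical random variable $Z$ in $U$, on an extension of the probability space, with $TZ=Z_0$ and $\norm Z_p\lesssim_p\norm{Z_0}_p$ for all $p\in(0,1)$.
\item[{\rm(2)}] For every $\alpha\in(0,1)$ there is a symmetric $\alpha$-stable cylindrical L\'evy process $L$ in $U$ with $E\exp(iL(t)u^\ast)=\exp(-t\sigma(u^\ast))$, where
\[
\sigma(u^\ast)\lesssim_\alpha\norm{u^\ast}^\alpha\quad\text{and}\quad\sigma(T^\ast h)=\norm h^\alpha\qquad\text{for all }u^\ast\in U^\ast,\ h\in H.
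\]
\end{enumerate}
The constants do not depend on $H$.
\end{theorem}

We first describe one step of the construction. Part (a) of the next lemma is an analogue of Paley's inequality \cite{Paley} for martingales of the kind considered by Janson \cite{Janson}. Parts (b) and (c) provide a random left inverse of the adjoint operator.

\begin{lemma}\label{le:Paley}
There is a constant $c\ge1$ with the following property. For each separable Hilbert space $H$ there exist a compact metric probability space $(K,\mu)$, which is finite if $\dim H<\infty$, a closed subspace $A\subseteq C(K;\mathbb C)$, and linear maps $Q\colon A\to H$ and $\Gamma\colon A^\ast\to L^0(K;H)$ such that
\begin{enumerate}
\item[{\rm(a)}] $\norm{Qx}\le c\norm x_{L^1}$ for all $x\in A$;
\item[{\rm(b)}] $\mu(\norm{\Gamma\phi}>t)\le c\norm\phi/t$ for all $\phi\in A^\ast$ and $t>0$;
\item[{\rm(c)}] $\Gamma Q^\ast h=h$ for all $h\in H$.
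\end{enumerate}
Moreover, each $h\in H$ has a preimage under $Q$ of norm at most $3c\norm h$.
\end{lemma}

\begin{proof}
Write $H=\ell^2(I)$, where $I=\{1,\dots,d\}$ or $I=\N$. Let $K:=\{\pm1,\pm i\}^I$ with its Haar measure $\mu$, coordinates $\zeta_j$ and natural filtration $(\mathcal F_j)$. Let $A$ be the closure of the finite sums $x=\sum_ja_j\zeta_j$ with $\mathcal F_{j-1}$-measurable complex functions $a_j$, and put
\[
Qx:=\big(\operatorname{Re}[x,\bar\zeta_j]\big)_j=(\operatorname{Re}Ea_j)_j.
\]
There is $\kappa>0$ such that
\[
\tfrac14\sum_{\zeta^4=1}\abs{z+a\zeta}\ge\big(\abs z^2+\kappa\abs a^2\big)^{1/2}\qquad\text{for all }z,a\in\mathbb C.
\]
Indeed, for $z=1$ the left side is continuous in $a$, exceeds $1$ if $a\ne0$, is at least $\abs a$, and equals $1+\abs a^2/4+O(\abs a^3)$ near $0$. By Jensen's inequality, the partial sums $x_j$ of $x$ therefore satisfy $(E\abs{x_j})^2\ge(E\abs{x_{j-1}})^2+\kappa(E\abs{a_j})^2$. Summation over $j$ gives (a).

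For $s\in K$ let $x_{j,s}:=4^{j-1}\1_{\{\zeta_k=s_k\text{ for all }k<j\}}\,\zeta_j\in A$, and define $(\Gamma\phi)(s):=(\phi(x_{j,s}))_j$. Since $Qx_{j,s}$ is the $j$-th unit vector, (c) holds.

Each $\phi\in A^\ast$ is the real part of the integral with respect to a complex measure of norm $\norm\phi$. For (b) it is thus sufficient to consider $g_j(s):=\int x_{j,s}\,d\nu$ for a probability measure $\nu$, and $t\ge1$. Let $f_j$ be the density of $\nu$ on $\mathcal F_j$. Then $f_j\le4f_{j-1}$ and $g_j=E[(f_j-f_{j-1})\zeta_j\mid\mathcal F_{j-1}]$. The stopping time $\tau:=\inf\{j\colon f_j>t\}$ satisfies $\mu(\tau<\infty)\le1/t$ and
\[
E\sum_{j\le\tau}\abs{g_j}^2\le E\sum_{j\le\tau}(f_j-f_{j-1})^2\le\sup_jEf_{j\wedge\tau}^2\le4t.
\]
Hence $\mu(\sum_j\abs{g_j}^2>t^2)\le5/t$, which proves (b). Finally, (b) and (c) give $\norm h\le c\norm{Q^\ast h}$, and the last assertion follows by duality.
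\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
Put $A_0:=H_0:=H$. For $m\in\N$ apply Lemma~\ref{le:Paley} to $H_{m-1}$ to obtain $K_m$, $A_m$, $Q_m$ and $\Gamma_m$, and put $H_m:=L^2(K_m;\mathbb C)$. Let $\iota_m\colon A_m\to H_m$ be the inclusion. We call a sequence $x=(x_m)_{m\in\N}$ with $x_m\in A_m$ \emph{consistent} if $Q_{m+1}x_{m+1}=x_m$ for all $m\in\N$. Let $\mathcal E$ be the $c_0$-sum of the spaces $A_m$, $m\in\N$, with the norms $\norm{\cdot}_\infty/m!$. We define $U$ as the closed subspace of consistent sequences in $\mathcal E$, and $Tx:=Q_1x_1$.

\emph{The operator $T$ is $0$-summing.} Fix $p\in(0,1)$. The inequalities of H\"older and Young yield $\beta=\beta(p)$ such that $\norm f_{L^1}\le\eta\norm f_{L^2}+\eta^{-\beta}\norm f_{L^p}$ for all $\eta>0$. For a consistent sequence $x$ and $x_0:=Q_1x_1$, the choice $\eta=1/(cm^2)$ gives
\[
\norm{x_{m-1}}_{H_{m-1}}\le m^{-2}\norm{x_m}_{H_m}+c^{1+\beta}m^{2\beta}\norm{x_m}_{L^p}.
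\]
After $M$ iterations the remainder is $(M!)^{-2}\norm{x_M}_{H_M}$. Consequently, every consistent sequence with $\norm{x_m}_\infty=O(2^mm!)$ satisfies
\[
\norm{Q_1x_1}\le\sum_{m=1}^\infty\frac{c^{1+\beta}m^{2\beta}}{((m-1)!)^2}\norm{x_m}_{L^p}\lesssim_p\sum_{m=1}^\infty\frac{\norm{x_m}_{L^p}}{4^mm!},
\]
and therefore
\begin{equation}\label{eq:Pietsch}
\norm{Q_1x_1}^p\lesssim_p\sum_{m=1}^\infty2^{-mp}\int_{K_m}\Big|\frac{x_m(s)}{2^mm!}\Big|^p\,\mu(ds).
\end{equation}
The real and imaginary parts of $x\mapsto x_m(s)/(2^mm!)$ belong to $B_{U^\ast}$. Thus $T$ is $p$-summing.

\emph{Part (1).} Fix $p\in(0,1)$. The following construction depends neither on $p$ nor on the choice of an equivalent measure. By Theorem~\ref{th:known}(c) we can therefore assume $\norm{Z_0}_p<\infty$. We work on the product space $\Omega\times\prod_mK_m$ with points $(\omega,s_1,s_2,\dots)$. Define cylindrical random variables $Z_m$ in $A_m$, depending only on $(\omega,s_1,\dots,s_m)$, recursively by
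\[
(Z_m\phi)(\,\cdot\,,s_m):=Z_{m-1}\,\iota_{m-1}^\ast\big((\Gamma_m\phi)(s_m)\big),\qquad\phi\in A_m^\ast.
\]
The right side is a measurable and separably valued $L^p$-valued function of $s_m$, and thus has a jointly measurable version. Parts (b) and (c) of Lemma~\ref{le:Paley} show that
\begin{equation}\label{eq:Zm}
\norm{Z_m}_p\le C_p^m\norm{Z_0}_p\qquad\text{and}\qquad Z_mQ_m^\ast=Z_{m-1}\iota_{m-1}^\ast.
\end{equation}
The dual $\mathcal E^\ast$ consists of the sequences $\phi=(\phi_m)$ with $\norm\phi=\sum_mm!\norm{\phi_m}<\infty$. Since $\sum_m(C_p^m/m!)^p<\infty$, the formula $Z\phi:=\sum_mZ_m\phi_m$ defines a cylindrical random variable in $\mathcal E$ with $\norm Z_p\lesssim_p\norm{Z_0}_p$.

It remains to show that $Z$ vanishes on the annihilator $U^\perp$. Let $\mathcal H$ be the $c_0$-sum of the spaces $H_m$, $m\in\N$, with the norms $\norm\cdot/(m+1)!$. Then $U$ is the kernel of the bounded operator
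\[
D\colon\mathcal E\to\mathcal H,\qquad Dx:=(Q_{m+1}x_{m+1}-\iota_mx_m)_{m\in\N}.
\]
This operator is surjective. Indeed, given $h\in\mathcal H$, take $x_1=0$ and choose a preimage $x_{m+1}$ of $x_m+h_m$ as in Lemma~\ref{le:Paley}. The numbers $b_m:=\norm{x_m}_\infty/m!$ satisfy $b_{m+1}\le3cb_m/(m+1)+o(1)$, so that $b_m\to0$. The closed range theorem now gives $U^\perp=D^\ast\mathcal H^\ast$. By \eqref{eq:Zm}, the map $ZD^\ast$ vanishes on the finitely supported sequences, which are dense in $\mathcal H^\ast$. Hence $Z$ is well defined on $U^\ast=\mathcal E^\ast/U^\perp$, and $ZT^\ast=Z_1Q_1^\ast=Z_0$.

\emph{Part (2).} Apply (1) to the standard Gaussian cylindrical random variable $Z_0$, and let $(\Omega',P')$ be the space on which $Z$ is defined. Let $\mathsf M$ be a symmetric $\alpha$-stable random measure on $[0,\infty)\times\Omega'$ with control measure $(E\abs g^\alpha)^{-1}\,\mathrm{leb}\otimes P'$, where $g$ is standard normal; see \cite[Ch.~3]{ST}. Then
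\[
L(t)u^\ast:=\int_{[0,t]\times\Omega'}Zu^\ast\,d\mathsf M
\]
has the required properties, with $\sigma(u^\ast)=E\abs{Zu^\ast}^\alpha/E\abs g^\alpha$.
\end{proof}

\begin{remark}\rm
The classical proof approximates a cylindrical random variable in distribution by $U$-valued random variables $X$ with uniformly bounded weak $p$-th moments. The lifting of the standard Gaussian cylindrical random variable in an infinite-dimensional space $H$ has no such approximation for any $p>0$. Otherwise \eqref{eq:Pietsch} and Fubini's theorem would bound $E\norm{TX}^p$ uniformly, and thus also $E(g_1^2+\dots+g_n^2)^{p/2}$ for independent standard normal variables $g_k$.
\end{remark}

\section{The hypothesis on the domain}\label{sec:domain}

A Banach space has \emph{finite cotype} if there is $q<\infty$ such that $(\sum_i\norm{u_i}^q)^{1/q}\lesssim E\norm{\sum_i\epsilon_iu_i}$ for all finite families, where the $\epsilon_i$ are independent random signs. This property passes to subspaces.

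\begin{theorem}\label{th:cotype}
Let $V$ and $W$ be separable Banach spaces with $\dim V=\infty$, and let $\alpha\in(0,1)$. Then the following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $W$ has finite cotype;
\item[{\rm(2)}] every $0$-summing operator from a closed subspace of $W$ into $V$ is $0$-Radonifying;
\item[{\rm(3)}] for every such operator $T$ and every symmetric $\alpha$-stable cylindrical L\'evy process $L$ in its domain, $TL$ is induced by a L\'evy process in $V$.
\end{enumerate}
\end{theorem}

The positive part follows from the next lemma. We iterate the cotype inequality as in the submultiplicativity arguments of Maurey and Pisier \cite{MP}. The resulting sample space has only polynomial size, and this replaces the approximation property.

\begin{lemma}\label{le:moments}
If $U$ has finite cotype, then there is $s>1$ such that each cylindrical random variable $Z$ in $U$ satisfies $\norm Z_s<\infty$ under some equivalent probability measure.
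\end{lemma}

\begin{proof}
Finite cotype yields an integer $a\ge2$ such that $\frac1a\sum_{i=1}^a\norm{u_i}\le\frac12E\norm{\sum_{i=1}^a\epsilon_iu_i}$ for all $u_i\in U$. For $k\in\N$ let $S:=\{\pm1\}^{ak}$ with coordinates $\epsilon^l_i$. For $i\in\{1,\dots,a\}^k$ put $w_i:=\epsilon^1_{i_1}\cdots\epsilon^k_{i_k}$. Induction on $k$ shows
\[
\sum_i\norm{u_i}\le(a/2)^k\Big\|\sum_iw_iu_i\Big\|_{L^1(S;U)}.
\]
Given $u_i^\ast\in B_{U^\ast}$, extend the functional $\sum_iw_iu_i\mapsto\sum_i\scapro{u_i}{u_i^\ast}$ to $L^1(S;U)$ by the Hahn--Banach theorem. We obtain $\xi\colon S\to U^\ast$, bounded by $(a/2)^k$, with $u_i^\ast=\abs S^{-1}\sum_{e\in S}w_i(e)\xi(e)$.

Choose $p<1$ with $a(1/p-1)\le1/2$. By Theorem~\ref{th:known}(c) we can assume $\norm Z_p<\infty$. Then
\[
\big\|\max_i\abs{Zu_i^\ast}\big\|_{L^p}\le\Big\|\frac1{\abs S}\sum_{e\in S}\abs{Z\xi(e)}\Big\|_{L^p}\le\abs S^{1/p-1}(a/2)^k\norm Z_p\le a^{\gamma k}\norm Z_p,
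\]
where $\gamma:=1-1/(2\log_2a)\in[\frac12,1)$. Let $1<r<1/\gamma$ and $\sum_j\norm{u_j^\ast}^r\le1$. After reordering we have $\norm{u_j^\ast}\le j^{-1/r}$. Applying the last estimate to the blocks $a^{k-1}\le j<a^k$ gives
\[
E\max_j\abs{Zu_j^\ast}^p\le\norm Z_p^p\sum_{k=1}^\infty a^{p(\gamma k-(k-1)/r)}<\infty.
\]
Theorem~\ref{th:known}(c) completes the proof, with any $s\in(1,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cotype}]
(1)$\Rightarrow$(2) follows from Lemma~\ref{le:moments} and parts (a) and (d) of Theorem~\ref{th:known}.

(2)$\Rightarrow$(3): the random variables $Y(t)$ which induce $TL(t)$ have independent and stationary increments. They are continuous in probability, since $Y(t)$ has the law of $t^{1/\alpha}Y(1)$.

(3)$\Rightarrow$(1): suppose that $W$ does not have finite cotype. For $n\in\N$ carry out the construction of Theorem~\ref{th:lift} for the Euclidean space $H^n$ of dimension $64^n$. Denote the resulting objects by $A^n_m$, $Q^n_m$, $U_n$ and $L_n$, and take the processes $L_n$ independent. Let $G_{n,m}$ be the finite-dimensional space $A^n_m$ with the norm $\norm\cdot_\infty/(2^mm!)$.

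By the Maurey--Pisier theorem \cite{MP}, each subspace of finite codimension in $W$ contains a $2$-isomorphic copy of every finite-dimensional normed space. Mazur's selection argument therefore gives a closed subspace $W_0\subseteq W$ with a Schauder decomposition into such copies of all the spaces $G_{n,m}$. Thus there are contractions $e_{n,m}\colon G_{n,m}\to W_0$ and uniformly bounded operators $\rho_{n,m}\colon W_0\to G_{n,m}$ such that $\rho_{n,m}e_{n',m'}$ is the identity for $(n,m)=(n',m')$ and zero otherwise. Define
\[
U:=\{u\in W_0\colon(\rho_{n,m}u)_{m\in\N}\text{ is consistent for each }n\},\qquad T_nu:=Q^n_1\rho_{n,1}u.
\]
By \eqref{eq:Pietsch}, the operators $T_n\colon U\to H^n$ are $p$-summing uniformly in $n$, for each $p\in(0,1)$. Dvoretzky's theorem provides operators $i_n\colon H^n\to V$ with $\norm h\le\norm{i_nh}\le2\norm h$. It follows that $T:=\sum_n2^{-n}i_nT_n$ is $0$-summing.

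The formula $S_nx:=\sum_me_{n,m}x_m$ defines a contraction $S_n\colon U_n\to U$. Because of the uniform bound in Theorem~\ref{th:lift}(2), the series $L:=\sum_n2^{-n}S_nL_n$ defines a symmetric $\alpha$-stable cylindrical L\'evy process in $U$. It satisfies
\[
(TL(1))v^\ast=\sum_{n=1}^\infty4^{-n}\scapro{i_n\eta_n}{v^\ast},
\]
where the $\eta_n$ are independent vectors in $H^n$ with characteristic function $\exp(-\norm h^\alpha)$.

Assume that $TL(1)$ is induced by $Y$. By symmetry, $Y-2\cdot4^{-n}i_n\eta_n$ has the same law as $Y$. Hence the sequence $(4^{-n}\norm{\eta_n})$ is bounded in probability. However, $\eta_n$ is distributed as a standard Gaussian vector in $H^n$ multiplied by an independent positive variable whose law does not depend on $n$; see \cite[Sec.~2.5]{ST}. Since $\dim H^n=64^n$, we obtain $4^{-n}\norm{\eta_n}\to\infty$ in probability, which is a contradiction.
\end{proof}

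\section{The hypothesis on the range}\label{sec:range}

Recall that $V$ has the \emph{Radon--Nikod\'ym property} if, for each probability space, every operator $S\colon L^1\to V$ is of the form $Sf=E[fF]$ for a bounded $V$-valued random variable $F$. It is sufficient to test this on $L^1[0,1]$; see \cite{DU}.

\begin{theorem}\label{th:RNP}
For a separable Banach space $V$ the following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $V$ has the Radon--Nikod\'ym property;
\item[{\rm(2)}] whenever $U$ is a separable Banach space whose dual has the metric approximation property, every $0$-summing operator $T\colon U\to V$ is $0$-Radonifying.
\end{enumerate}
\end{theorem}

We deduce this from a single example. Let $\Delta$ be the group of pairs of $2$-adic integers with its Haar probability measure. As a measure space, $\Delta$ is isomorphic to $[0,1]$. The inclusion of $L^\infty(\Delta)$ into $L^0(\Delta)$ is a cylindrical random variable in $L^1(\Delta)$, which we call the \emph{random Dirac mass}.

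\begin{proposition}\label{pr:Dirac}
There exist a separable Banach space $U$ whose dual has the metric approximation property, a $0$-summing operator $T\colon U\to L^1(\Delta)$ and a cylindrical random variable $Z$ in $U$ such that $TZ$ is distributed as the random Dirac mass.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:RNP}]
(1)$\Rightarrow$(2): let $Z$ be a cylindrical random variable in $U$ and let $G$ be as in Theorem~\ref{th:known}(e). Then
\[
\scapro{v^\ast}{Sf}:=E[fG^{-1}ZT^\ast v^\ast]
\]
defines an operator $S\colon L^1(\Omega,P)\to V^{\ast\ast}$. We claim that its values are in $V$. Let $v_n^\ast\to0$ in the weak$^\ast$ topology. As $T$ is weakly compact, $T^\ast v_n^\ast\to0$ weakly. Thus every subsequence of $(v_n^\ast)$ has convex combinations $w_k^\ast$ with $\norm{T^\ast w_k^\ast}\to0$, and dominated convergence gives $\scapro{w_k^\ast}{Sf}\to0$. It follows that $\scapro{v_n^\ast}{Sf}\to0$. Since $V$ is separable, this proves $Sf\in V$. If $F$ represents $S$, then $GF$ induces $TZ$.

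(2)$\Rightarrow$(1): let $S\colon L^1(\Delta)\to V$ be an operator and take $T$ and $Z$ from Proposition~\ref{pr:Dirac}. Then $ST$ is $0$-summing, so that $STZ$ is induced. Since $S^\ast\colon V^\ast\to L^0(\Delta)$ has the same distribution, it is induced by some $F\colon\Delta\to V$. Separability gives $\norm F\le\norm S$ a.e., and $F$ represents $S$.
\end{proof}

The rest of this section proves Proposition~\ref{pr:Dirac}. We encode a function $x_0$ on $\Delta$ by a chain of functions $x_1,x_2,\dots$. The $L^1$-norm of $x_0$ is either detected by $L^p$-quasi-norms for some $p<1$, or it is passed along the chain. The random Dirac mass has an encoding whose $m$-th term is of size $1/n_m$ in the cylindrical sense, where $n_m$ bounds the logarithm of the relevant dimension. At this size, a termination of the chain can be detected by a $0$-summing operator.

\subsection{A chain of encodings}

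Put $p:=36/37$ and $n_m:=2^{2^{m+m_0}}$ for $m\ge0$, where $m_0$ is a sufficiently large absolute constant. We construct probability spaces $K_m=\Delta\times F_m$, where $F_m$ is a finite set with
\begin{equation}\label{eq:size}
\abs{F_m}\le2^{5n_m}.
\end{equation}
The set $F_0$ is a single point. All product measures are denoted by $\mu$. In the step from $m$ to $m+1$ we abbreviate $n:=n_{m+1}=n_m^2$, and we suppress the dependence of $N$, $\Sigma$, $\G$ and $r$ on $m$.

We first choose signs by a standard construction from coding theory; compare \cite{AGHP}. Let $\mathbb F$ be the field with $n^4$ elements. Let $\Sigma$ be the additive group of polynomials over $\mathbb F$ of degree less than $n/\log_2n$, so that $\abs\Sigma=2^{4n}$. The characters $t\mapsto(-1)^{\operatorname{Tr}(bt(a))}$ with $a,b\in\mathbb F$ and $b\ne0$ are distinct, and hence orthonormal. We enumerate them as $\chi_1,\dots,\chi_N$, where $N\le n^8$. If $t\ne0$ has $z$ roots, then $\frac1N\sum_j\chi_j(t)=(z-1)/(n^4-1)$, which has modulus at most $n^{-2}$. By the Cauchy--Schwarz inequality, each $f\colon\Sigma\to\R$ therefore satisfies
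\begin{equation}\label{eq:signs}
\frac1N\sum_{j=1}^N\Big|\sum_{t\in\Sigma}f(t)\chi_j(t)\Big|\le\norm f_{\ell^2}+\frac1n\norm f_{\ell^1}.
\end{equation}

Next we choose $N$-tuples of points in $K_m$. Consider the eight bijections of $\Delta$ which map $(a,b)$ to
\[
(a\pm2b,b),\quad(a\pm(2b+1),b),\quad(a,b\pm2a),\quad(a,b\pm(2a+1)).
\]
On each quotient $\Delta/2^M\Delta$, the average of the corresponding composition operators has $L^2$-norm at most $5\sqrt2/8<2^{-1/6}$ on functions with mean zero. This is the bound for the Margulis--Gabber--Galil expander; see \cite[Th.~8.2]{HLW}. By density, the same bound holds on $\Delta$.

Let $\G$ be the family, counted with multiplicities, of all maps of $K_m$ which act on $\Delta$ by a word of length $54\log_2n$ in these bijections and on $F_m$ by one of the $\abs{F_m}$ powers of a fixed cyclic permutation. Then $\abs\G=n^{162}\abs{F_m}$. For Borel sets $A,A'\subseteq K_m$ of the same measure $a$ we have
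\begin{equation}\label{eq:mixing}
\frac1{\abs\G}\sum_{g\in\G}\mu(A\cap g^{-1}A')\le a^2+n^{-9}a.
\end{equation}
Put $r:=8\log_2n$, and label the indices $j\le N$ by distinct words $(j_1,\dots,j_r)\in\{0,1\}^r$. Define
\[
\Lambda_m:=K_m\times\G^r,\qquad\ell_j:=g_r^{j_r}\cdots g_1^{j_1}s\in K_m\quad\text{for }\ell=(s,g_1,\dots,g_r)\in\Lambda_m,
\]
and $K_{m+1}:=\Lambda_m\times\Sigma$. Since $\log\abs\G^r=O(\sqrt n\log n)$, we have
\begin{equation}\label{eq:degree}
2^{5n_m}N\abs\G^r\le2^{n/4}.
\end{equation}
In particular, \eqref{eq:size} holds for $F_{m+1}=F_m\times\G^r\times\Sigma$.

For functions $x$ on $K_m$ and $x'$ on $K_{m+1}$ we define functions on $\Lambda_m':=\Lambda_m\times\{1,\dots,N\}$ by
\[
(J_mx)(\ell,j):=x(\ell_j),\qquad(Q_mx')(\ell,j):=\frac N{\abs\Sigma}\sum_{t\in\Sigma}x'(\ell,t)\chi_j(t).
\]
The map $J_m$ is an isometry in $L^1$ and in $L^2$. Let $\pi_M$ denote averaging of the coordinate in $\Delta$ over the cosets of $2^M\Delta$. It commutes with $J_m$, with its $L^2$-adjoint $J_m^\ast$ and with $Q_m$. We identify $\pi_M$-invariant functions on $K_m$ with functions on the finite set $K_m^M:=(\Delta/2^M\Delta)\times F_m$.

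\begin{lemma}\label{le:mass}
All continuous functions $x$ on $K_m$ and $x'$ on $K_{m+1}$ satisfy
\[
(1-1/n_{m+1})\norm x_{L^1}\le n_m^{1/2}\norm x_{L^p}+\norm{x'}_{L^1}+\norm{Q_mx'-J_mx}_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $A\subseteq K_m$ have measure $a\le n^{-9}$. For $i\ne j$ choose $k$ with $i_k\ne j_k$, and condition on all $g_l$ with $l\ne k$. Then \eqref{eq:mixing} gives $\mu(\ell_i\in A,\,\ell_j\in A)\le2n^{-9}a$. Bonferroni's inequality implies
\[
\mu(\ell_j\in A\text{ for some }j)\ge(1-1/n)Na.
\]
We apply this to the sets $\{\abs x>u\}$ for $u\ge b:=n^{9/p}\norm x_{L^p}$ and integrate over $u$. The result is
\[
(1-1/n)\norm{(\abs x-b)_+}_{L^1}\le\frac1N\int_{\Lambda_m}\max_j\abs{(J_mx)(\ell,j)}\,\mu(d\ell)\le\norm{x'}_{L^1}+\norm{Q_mx'-J_mx}_{L^1}.
\]
For the last step, bound $\frac1N\max_j\abs{Q_mx'}$ by the average of $\abs{x'}$ over $\Sigma$, and bound the maximum of $\abs{Q_mx'-J_mx}$ by the sum over $j$. Finally, $\norm{\abs x\wedge b}_{L^1}\le b^{1-p}\norm x_{L^p}^p=n^{1/4}\norm x_{L^p}$.
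\end{proof}

The next lemma encodes the random Dirac mass.

\begin{lemma}\label{le:chain}
For each $M\in\N$ there are random functions $X_m$ on $K_m^M$, $0\le m\le M$, such that
\begin{enumerate}
\item[{\rm(a)}] $X_0=4^M\1_{\{\omega\}}$, where $\omega$ is uniformly distributed in $\Delta/2^M\Delta$;
\item[{\rm(b)}] $Q_mX_{m+1}=J_mX_m$ for all $m<M$;
\item[{\rm(c)}] for all $f_m\colon K_m^M\to\R$ with $\sum_m\norm{f_m}_{\ell^1}\le1$ and all $\tau\ge1$,
\[
P\Big(\Big|\sum_{m=0}^Mn_m\sum_{s\in K_m^M}f_m(s)X_m(s)\Big|>4\tau\Big)\le\frac C\tau,
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, the coordinate in $\Delta$ is reduced modulo $2^M$.

\emph{Construction.} Given $X_m$, we use the following random variables, independent of all previous ones. Let $I$ be uniform on $\{n+1,\dots,2n\}$. Given $I$, let $\vartheta_\gamma$, indexed by $\gamma=(\ell,t,j)$, be independent, equal to $2^I$ with probability $2^{-I}$ and to $0$ otherwise. Put
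\begin{gather*}
X'_{m+1}(\ell,t):=\frac1N\sum_j\vartheta_{\ell,t,j}\,\chi_j(t)X_m(\ell_j),\qquad w:=Q_mX'_{m+1}-J_mX_m,\\
X_{m+1}(\ell,t):=X'_{m+1}(\ell,t)-\frac1N\sum_jw(\ell,j)\chi_j(t).
\end{gather*}
Orthonormality of the $\chi_j$ gives (b), and also
\[
w(\ell,j)=\frac1{\abs\Sigma}\sum_{t,k}(\vartheta_{\ell,t,k}-1)\chi_k(t)\chi_j(t)X_m(\ell_k).
\]
Given $X_m$ and $I$, this variable is centred with variance at most $2^{-2n}\sum_kX_m(\ell_k)^2$. With $e_m:=\max_sE\abs{X_m(s)}$ we obtain
\begin{equation}\label{eq:corr}
E\abs{X_{m+1}(\ell,t)-X'_{m+1}(\ell,t)}\le N2^{-n}e_m.
\end{equation}
Thus $e_{m+1}\le(1+N2^{-n})e_m$. Since $e_0=1$, it follows that $e_m\le2$ for all $m$.

By induction, $X_m$ is supported on at most $2^{5n_m}$ points. Indeed, this bound and \eqref{eq:degree} imply
\begin{equation}\label{eq:support}
\#\{(\ell,j)\colon X_m(\ell_j)\ne0\}\le2^{n/4},
\end{equation}
and $X_{m+1}(\ell,\cdot)$ vanishes unless $\ell$ occurs in such a pair.

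\emph{Proof of (c).} By \eqref{eq:corr}, the term $m=0$ and the differences $X_{m+1}-X'_{m+1}$ contribute a random variable whose $L^1$-norm is bounded by an absolute constant. We write $f:=f_{m+1}$. The contribution of $X'_{m+1}$ is $\sum_\gamma a_\gamma\vartheta_\gamma$, where
\[
a_\gamma:=\frac nNf(\ell,t)\chi_j(t)X_m(\ell_j)\qquad\text{and}\qquad E\sum_\gamma\abs{a_\gamma}\le2n\norm f_{\ell^1}.
\]
Indices with $a_\gamma=0$ are ignored. Let $\bar f$ be $\abs f$ rounded up to an integer power of $2$, and put $\bar a_\gamma:=\frac nN\bar f(\ell,t)\abs{X_m(\ell_j)}$. Then $\abs{a_\gamma}\le\bar a_\gamma\le2\abs{a_\gamma}$. We call $\gamma$ \emph{small} if $2^I\bar a_\gamma\le\tau$, and \emph{large} otherwise.

The probability that $\vartheta_\gamma\ne0$ for some large $\gamma$ is at most
\begin{equation}\label{eq:large}
E\sum_\gamma\frac1n\sum_{i\colon2^i\bar a_\gamma>\tau}2^{-i}\le E\sum_\gamma\frac{2\bar a_\gamma}{n\tau}\le\frac{8\norm f_{\ell^1}}\tau.
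\end{equation}
The sums $\sum_{\gamma\text{ small}}a_\gamma(\vartheta_\gamma-1)$ form a martingale difference sequence in $m$. Their second moments are at most
\begin{equation}\label{eq:variance}
E\sum_\gamma\frac1n\sum_{i\colon2^i\bar a_\gamma\le\tau}2^ia_\gamma^2\le E\sum_\gamma\frac{2\tau\abs{a_\gamma}}n\le4\tau\norm f_{\ell^1}.
\end{equation}

It remains to estimate $\sum_{\gamma\text{ small}}a_\gamma$. Put $b_\ell:=\sum_t\abs{f(\ell,t)}$ and $\Sigma_{\ell,k}:=\{t\colon\bar f(\ell,t)=2^k\}$ for $k\in\mathbb Z$. We call this set \emph{light} if $2^k\le2^{-n/2}b_\ell$, and \emph{heavy} otherwise. For each $\ell$, the heavy sets contain at most $2^{n/2+1}$ points altogether. A small $\gamma$ satisfies $\abs{a_\gamma}\le\tau2^{-n}$. By \eqref{eq:support}, the heavy sets therefore contribute at most $2\tau2^{-n/4}$ in modulus. The sum of these bounds over $m$ is at most $\tau$.

For fixed $\ell$ and $j$, the set of those $t$ for which $(\ell,t,j)$ is small is a union of sets $\Sigma_{\ell,k}$. Hence the light sets contribute at most
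\[
\frac nN\sum_{\ell,j}\abs{X_m(\ell_j)}\sum_{k\colon\Sigma_{\ell,k}\text{ light}}\Big|\sum_{t\in\Sigma_{\ell,k}}f(\ell,t)\chi_j(t)\Big|
\]
in modulus. By \eqref{eq:signs} and $e_m\le2$, the expectation of this expression is at most
\begin{equation}\label{eq:light}
2n\sum_\ell\Big(\sum_{k\colon2^k\le2^{-n/2}b_\ell}(2^kb_\ell)^{1/2}+\frac{b_\ell}n\Big)\le(8n2^{-n/4}+2)\norm f_{\ell^1}\le3\norm f_{\ell^1}.
\end{equation}
We sum \eqref{eq:large}, \eqref{eq:variance} and \eqref{eq:light} over $m$. The inequalities of Chebyshev and Markov then give (c).
\end{proof}

To detect a termination of the chain we use Cauchy variables. The logarithm in the following proof is the one which appears in Schwartz's description of $0$-Radonifying diagonal operators; see \cite{Schwartz81}.

\begin{lemma}\label{le:Cauchy}
There are independent, symmetric, finitely valued random functions $\theta_m$ on $K_m^m$, $m\ge0$, with $\norm{\theta_m}_{L^1(K_m)}\le6n_m$ and
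\[
\sum_m\norm{v_m}_{L^1}\lesssim\Big(E\Big|\sum_m[\theta_m,v_m]\Big|^p\Big)^{1/p}
\]
for all finitely supported sequences of functions $v_m$ on $K_m^m$.
\end{lemma}

\begin{proof}
Let the values of $\zeta_m\colon K_m^m\to\R$ be independent standard Cauchy variables, independent also for different $m$. Each value $\zeta$ satisfies $P(\abs\zeta>u)\le1/u$. Put $b:=n_m\abs{K_m^m}\le n_m2^{6n_m}$. With probability at least $1-1/n_m$, no value of $\abs{\zeta_m}$ exceeds $b$. Furthermore,
\[
E[\abs\zeta\wedge b]\le1+\log b\le5n_m\qquad\text{and}\qquad E[(\abs\zeta\wedge b)^2]\le2b.
\]
Chebyshev's inequality gives $P(\norm{\zeta_m}_{L^1}>6n_m)\le3/n_m$. Let $\theta_m:=0$ on this event. Otherwise obtain $\theta_m$ by rounding each value of $\zeta_m$ towards zero to a multiple of $\frac12$.

The variable $\sum_m[\zeta_m,v_m]$ has the Cauchy distribution with scale $v:=\sum_m\norm{v_m}_{L^1}$. Its modulus is therefore at least $v$ with probability $\frac12$. Outside an event of probability at most $\sum_m3/n_m\le\frac14$, it differs from $\sum_m[\theta_m,v_m]$ by at most $v/2$. This proves the claim.
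\end{proof}

\subsection{The space and its approximation property}

We realise the $\theta_m$ as the coordinates of a compact probability space $\Theta$, which is a product of finite spaces whose points have positive mass. Let $E_m$ be the conditional expectation given $\theta_0,\dots,\theta_{m-1}$.

Let $\Y$ consist of the pairs $y=(x,\xi)$, where $x=(x_m)_{m\ge0}$ is a finitely supported sequence of locally constant functions $x_m\colon K_m\to\R$, and $\xi\colon\Theta\to\R$ is locally constant. We equip $\Y$ with the norm
\[
\norm y:=\sup_{m\ge0}\big(\norm{E_m\xi}_\infty+6n_m\norm{x_m}_\infty\big).
\]
With $y\in\Y$ we associate the functions
\begin{equation}\label{eq:defects}
\begin{aligned}
w_m&:=Q_mx_{m+1}-J_mx_m,&\qquad v_m&:=\pi_mJ_m^\ast w_m,\\
d_m&:=w_m-J_mv_m,&\qquad d&:=\xi-\sum_m[\theta_m,v_m].
\end{aligned}
\end{equation}
They define a linear map, which need not be bounded, into a Hilbert space:
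\[
D\colon\Y\to H:=L^2(\Theta)\oplus\bigoplus_{m\ge0}L^2(\Lambda_m'),\qquad Dy:=\big(d,(2^md_m)_{m\ge0}\big).
\]
Fix a metric quotient map $q\colon\ell^1\to H$. We define $U$ as the completion of
\[
U_0:=\{(y,\lambda)\in\Y\times\ell^1\colon Dy=q\lambda\},\qquad\norm{(y,\lambda)}:=\max\{\norm y,\norm\lambda_{\ell^1}\}.
\]
This space is separable, and $T(y,\lambda):=x_0$ defines an operator $T\colon U\to L^1(\Delta)$.

\begin{lemma}\label{le:MAP}
The dual $U^\ast$ has the metric approximation property.
\end{lemma}

\begin{proof}
\emph{Step 1: terminating the chain.} Define operators of finite rank on $\Y$ by
\[
\Pi_M(x,\xi):=\big((\pi_Mx_0,\dots,\pi_Mx_M,0,0,\dots),\ E_M\xi-[\theta_M,\pi_Mx_M]\big).
\]
They are contractions. Indeed, the terms with $m\le M$ in the definition of the norm do not increase, because $\theta_M$ is centred. The terms with $m>M$ are at most $\norm{E_M\xi}_\infty+6n_M\norm{x_M}_\infty$.

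Replacing $y$ by $\Pi_My$ has the following effect in \eqref{eq:defects}. For $m<M$, the function $v_m$ is unchanged and $d_m$ becomes $\pi_Md_m$. The function $v_M$ becomes $-\pi_Mx_M$. The functions $v_m$ for $m>M$ and $d_m$ for $m\ge M$ become zero, and $d$ becomes $E_Md$. Thus
\[
D\Pi_M=P_MD,
\]
where the $P_M$ are orthogonal projections of finite rank on $H$ which increase to the identity.

\emph{Step 2: singular measures.} Let $\phi_1,\dots,\phi_k\in\Y^\ast$ and $\epsilon\in(0,1)$. We claim that for every sufficiently large $M$ there is an operator $R$ of finite rank on $\Y$ with
\begin{equation}\label{eq:R}
\norm R\le1+\epsilon,\qquad\norm{R^\ast\phi_i-\phi_i}\le\epsilon,\qquad DR=P_MD+qG,
\end{equation}
where $G\colon\Y\to\ell^1$ has finite rank and $\norm G\le\epsilon$.

The completion of $\Y$ is isomorphic to a $c_0$-sum of spaces of continuous functions. By density we can therefore assume that the $\phi_i$ are signed measures on a finite disjoint union $K:=\Theta\sqcup K_0\sqcup\dots\sqcup K_{m_1}$. Each $y\in\Y$ defines a function on $K$ bounded by $\norm y$, and each locally constant function on $K$ is an element of $\Y$. Let $\mu$ be the sum of the given measures on $K$. By Lebesgue decomposition,
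\[
\phi_i=f_i\mu+g_i\sigma,
\]
where $\sigma$ is a finite measure singular to $\mu$, $f_i\in L^1(\mu)$ and $g_i\in L^1(\sigma)$.

For $M\ge m_1$ let $\mathcal P_M$ be the finite partition of $K$ given by the values of $\theta_0,\dots,\theta_M$ on $\Theta$ and by the points of $K_m^M$ on $K_m$. Let $E_M^\sigma y$ be the $\sigma$-average of $y$ on each atom of $\mathcal P_M$, taken as zero on $\sigma$-null atoms. As $M\to\infty$ we have, uniformly for $\norm y\le1$,
\begin{equation}\label{eq:twoparts}
\int(\Pi_My)f_i\,d\mu+\int(E_M^\sigma y)g_i\,d\sigma\longrightarrow\phi_i(y).
\end{equation}
For the first integral, approximate $f_i$ by a locally constant $f$; then $\int(\Pi_My)f\,d\mu=\int yf\,d\mu$ for large $M$. For the second, use $E_M^\sigma g_i\to g_i$ in $L^1(\sigma)$. Fix any $M$ for which the error in \eqref{eq:twoparts} is at most $\epsilon/2$.

There are clopen sets $A\subseteq K$ for which $\delta:=\mu(A)+\sigma(K\setminus A)$ is arbitrarily small. Define
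\[
Ry:=\Pi_My+\1_A\,(E_M^\sigma y-\Pi_My)=\Pi_My+\sum_{a\in\mathcal P_M}c_a(y)\1_{A\cap a}.
\]
The functionals $c_a$ have norm at most $2$ and do not depend on $A$. We check \eqref{eq:R} for small $\delta$.

For $\norm y\le1$, the value $\phi_i(Ry)$ differs from the left side of \eqref{eq:twoparts} by at most $2\int_A\abs{f_i}\,d\mu+2\int_{K\setminus A}\abs{g_i}\,d\sigma$. This tends to zero with $\delta$ and gives the second relation in \eqref{eq:R}.

Write $Ry=(x',\xi')$. Every value of $x_m'$ or $\xi'$ is a value of the corresponding component of $\Pi_My$ or $E^\sigma_My$. Hence $\norm{x_m'}_\infty\le\norm{x_m}_\infty$ and $\norm{\xi'}_\infty\le\norm y$. For $m>M$ we have $x_m'=0$. For $m\le M$ we have
\[
\norm{E_m\xi'-E_m\xi}_\infty\le2\norm y\max_{a\in\mathcal P_M}\mu(A\cap a)/\mu(a).
\]
This gives the first relation in \eqref{eq:R}.

Finally, the restriction of $D$ to functions on $K$ is bounded for the norm of $L^2(\mu)$. Thus $D\1_{A\cap a}=q\lambda_a$ for vectors $\lambda_a\in\ell^1$ whose norms tend to zero with $\delta$. The operator $Gy:=\sum_ac_a(y)\lambda_a$ satisfies the third relation.

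\emph{Step 3: the coordinate in $\ell^1$.} By the Hahn--Banach theorem, finitely many given functionals on $U$ are represented by pairs $(\phi_i,\psi_i)\in\Y^\ast\times\ell^\infty$. For each finite subset of $\ell^\infty$ there is a contraction $B$ of finite rank on $\ell^1$ such that $B^\ast$ is arbitrarily close to the identity on this subset. To see this, partition $\N$ into finitely many sets on which the given sequences are almost constant, and map each unit vector to a fixed unit vector of the same set.

Let $\nu\ge1/\epsilon$ be an integer. For $l=1,\dots,\nu$ we choose successively $M_l$, $R_l$, $G_l$ as in \eqref{eq:R}, and contractions $B_l$ of finite rank with $\norm{B_l^\ast\psi_i-\psi_i}\le\epsilon$. We require in addition that the operator $S_l:=P_{M_l}q-qB_l$ satisfies $\norm{S_l^\ast h}\le\epsilon\norm h$ for all $h$ in the span of the ranges of $S_1,\dots,S_{l-1}$. This is possible because that span is finite-dimensional and
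\[
S_l^\ast h=q^\ast(P_{M_l}h-h)+(q^\ast h-B_l^\ast q^\ast h).
\]
Let $R,G,B,S$ denote the averages of these operators over $l$. As $\norm{S_l}\le2$, expanding the square in $H$ gives $\norm S^2\le4/\nu+2\epsilon\le6\epsilon$.

In the finite-dimensional range of $S$, the ball of radius $\norm S$ lies in the convex hull of finitely many vectors of norm at most $\frac32\norm S$. By lifting these vectors and using the unit vector basis of $\ell^1$, we obtain an operator $\tilde S$ of finite rank on $\ell^1$ with $q\tilde S=S$ and $\norm{\tilde S}\le2\norm S$. For $(y,\lambda)\in U_0$ we have
\[
DRy=\frac1\nu\sum_lP_{M_l}q\lambda+qGy=q(B\lambda+\tilde S\lambda+Gy).
\]
Therefore $(y,\lambda)\mapsto(Ry,\,B\lambda+\tilde S\lambda+Gy)$ maps $U_0$ into itself. It extends to an operator of finite rank on $U$ with norm $1+O(\sqrt\epsilon)$, whose adjoint moves each of the given functionals by $O(\sqrt\epsilon)$. Normalising this adjoint completes the proof.
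\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Dirac}]
We first show that $T$ is $0$-summing. Let $u=(y,\lambda)\in U_0$. Since $x$ is finitely supported and $\prod_m(1-1/n_m)\ge\frac12$, iteration of Lemma~\ref{le:mass} yields
\[
\norm{Tu}_{L^1}\le2\sum_m\big(n_m^{1/2}\norm{x_m}_{L^p}+\norm{v_m}_{L^1}+\norm{d_m}_{L^2}\big).
\]
The relation $Dy=q\lambda$ gives $\sum_m\norm{d_m}_{L^2}\le2\norm{q\lambda}$. Together with Lemma~\ref{le:Cauchy}, it also gives
\[
\sum_m\norm{v_m}_{L^1}\lesssim\norm{\xi-d}_{L^p}\lesssim\norm\xi_{L^p}+\norm{q\lambda}.
\]
Consequently,
\[
\norm{Tu}_{L^1}^p\lesssim\sum_mn_m^{-p/2}\int_{K_m}\abs{n_mx_m}^p\,d\mu+\int_\Theta\abs\xi^p\,d\mu+\norm{q\lambda}^p.
\]
The point evaluations of $n_mx_m$ and of $\xi$ belong to $B_{U^\ast}$, and $u\mapsto q\lambda$ is $p$-summing by Theorem~\ref{th:known}(b). Thus $T$ is $p$-summing, and hence $0$-summing by Theorem~\ref{th:known}(a).

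To construct $Z$, fix $M\in\N$. Consider the sequences $x=(x_0,\dots,x_M,0,\dots)$ of $\pi_M$-invariant functions with $Q_mx_{m+1}=J_mx_m$ for all $m<M$. For such a sequence, the pair $y(x):=(x,-[\theta_M,x_M])$ satisfies
\[
Dy(x)=0\qquad\text{and}\qquad\norm{y(x)}\le6\max_mn_m\norm{x_m}_\infty.
\]
By the Hahn--Banach theorem, for each $u^\ast\in B_{U^\ast}$ there are functions $f_m$ on $K_m^M$ with $\sum_m\norm{f_m}_{\ell^1}\le1$ such that, for all these sequences,
\[
\scapro{(y(x),0)}{u^\ast}=6\sum_{m=0}^Mn_m\sum_{s\in K_m^M}f_m(s)x_m(s).
\]
Let $u_M:=(y(X),0)$ with the random sequence $X$ from Lemma~\ref{le:chain}. Part (c) of that lemma shows
\begin{equation}\label{eq:weak}
P\big(\abs{\scapro{u_M}{u^\ast}}>\tau\big)\lesssim\norm{u^\ast}/\tau\qquad\text{for all }u^\ast\in U^\ast,\ \tau>0,
\end{equation}
uniformly in $M$.

The finite-dimensional laws of the processes $(\scapro{u_M}{u^\ast}\colon u^\ast\in U^\ast)$ are therefore tight, and they converge along a fixed free ultrafilter on $\N$. Kolmogorov's extension theorem gives a process $(Zu^\ast\colon u^\ast\in U^\ast)$ with the limiting laws. Linearity and \eqref{eq:weak} pass to the limit, so that $Z$ is a cylindrical random variable in $U$.

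For $g_1,\dots,g_k\in L^\infty(\Delta)$, the vector $([Tu_M,g_i])_{i\le k}$ has the law of $(\pi_Mg_i)_{i\le k}$ on $\Delta$. By martingale convergence, these laws converge to the law of $(g_i)_{i\le k}$. Hence $TZ$ is distributed as the random Dirac mass. In view of Lemma~\ref{le:MAP}, the proof is complete.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Subspaces of Besov spaces}
By their wavelet descriptions \cite[Ch.~1]{Triebel}, the weighted Besov spaces on $\R^d$ with integrability indices $1\le p,q<\infty$ are isomorphic to $\ell^q(\ell^p)$, and thus have finite cotype. Theorem~\ref{th:cotype} shows that on each of their closed subspaces, the $0$-Radonifying operators into any separable Banach space are exactly the $0$-summing operators.

In contrast, for $1<q<\infty$ the periodic Besov space $B^s_{\infty,q}(\mathbb T^d)$ is isomorphic to an $\ell^q$-sum of finite-dimensional $\ell^\infty$-spaces of increasing dimension. It is reflexive and does not have finite cotype. Therefore it has a closed subspace on which some $0$-summing operator into $L^2(\R^d)$ is not $0$-Radonifying. In particular, reflexivity of both spaces cannot replace the approximation hypothesis.

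\subsection{Canonical cylindrical $\alpha$-stable processes}
Let $T\colon U\to L^2(\R^d)$ be the operator of Theorem~\ref{th:lift}. For each $\alpha\in(0,1)$, the canonical $\alpha$-stable cylindrical process, whose characteristic function is $\exp(-t\norm h_{L^2}^\alpha)$, is the image under $T$ of a symmetric $\alpha$-stable cylindrical L\'evy process in $U$. For $\alpha\in(1,2)$ no $0$-summing operator has this property, because of Theorem~\ref{th:known}(d).

If $\iota$ is any continuous embedding of $L^2(\R^d)$ into a weighted Besov space, then $\iota T$ is $0$-summing. However, by Theorem~\ref{th:lift}(1), it is $0$-Radonifying if and only if $\iota$ is. For the spaces considered in \cite{GR}, this is the case exactly in the region of parameters determined there.

\subsection{Poisson noise}
Take $U$, $T$ and $Z$ from Proposition~\ref{pr:Dirac}. Let $Z_1,Z_2,\dots$ be independent copies of $Z$, and let $(N(t)\colon t\ge0)$ be an independent Poisson process. Then $L(t):=Z_1+\dots+Z_{N(t)}$ is a cylindrical L\'evy process in $U$. The image $TL(t)$ is distributed as integration with respect to a Poisson random measure on $\Delta$. This random measure is finite and purely atomic. Thus $TL$ is not induced by a L\'evy process in $L^1(\Delta)$, although $T$ is $0$-summing and $U^\ast$ has the metric approximation property.

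\end{document}
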